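\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathsf{T}}

\title{Equidivisible monoids without length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Wallis proved that Levi monoids, the equidivisible monoids with an $\mathbb{N}$-valued length function, are the tensor monoids of bimodules over groups. We remove the length function. In an arbitrary equidivisible monoid, each step between consecutive factor-closed submonoids is of exactly one of three types: it is the tensor monoid of a bimodule, or it carries a real length with dense values, or it contains an element satisfying $a=uavaw$. This determines which equidivisible monoids are iterated tensor monoids and which have generalized length functions. We also extend the theorems on universal groups and HNN extensions. Finally, we show that the second type cannot be reduced to Levi monoids by direct limits, even when the monoid ring is a semifir. To do so we prove that the monoid rings of Ced\'o's monoid, and of Bergman's variant of it, are semifirs. This disproves a conjecture of Dicks.
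\end{abstract}

\maketitle

\section{Introduction}

A monoid is \emph{equidivisible} \cite{MS} if whenever $ab=cd$ there is an element $u$ such that either $a=cu$ and $d=ub$, or $c=au$ and $b=ud$. A \emph{length function} is a homomorphism to $\mathbb{N}$ that vanishes exactly on the units, and a \emph{Levi monoid} is an equidivisible monoid, not a group, that has one. Lawson and Wallis \cite{LW} proved that the Levi monoids are the tensor monoids of bimodules over groups. They also proved that in the irreducible cancellative case the universal group is an HNN extension of the group of units.

This theory has been extended to categories \cite{LWcat} and to $\mathbb{N}^k$-valued sizes \cite{LV}, with a discrete length always part of the data. Many equidivisible monoids have no such length, and it is suggested in \cite[Section~2.1]{LW} that other kinds of length function should be tried. We shall assume no length function at all, and find out instead what lengths exist. The results are as follows.
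\begin{enumerate}
\item The tensor monoid theorem holds for all equidivisible monoids when bimodules are replaced by partial monoids (Theorem~\ref{tensor}). The simplest steps in an equidivisible monoid fall into three types, and irreducible Levi monoids are examples of the first (Theorem~\ref{types}).
\item An equidivisible monoid has a length function with values in an ordinal sum of copies of the positive reals if and only if no non-unit satisfies $a=uavaw$ (Theorem~\ref{length}). There is an equally simple test for being an iterated tensor monoid of bimodules (Theorem~\ref{tower}).
\item The largest cancellative quotient of any equidivisible monoid is equidivisible, and so embeds in a group. Cancellative steps of the first type give HNN extensions (Theorems~\ref{quotient} and~\ref{hnn}).
\item Dicks's conjecture on semifir monoid rings is false (Theorem~\ref{semifir} and Corollary~\ref{dicks}).
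\end{enumerate}

The last item is connected to the others in the following way. The most one could hope for is that well-behaved equidivisible monoids are direct limits of Levi monoids. Dicks conjectured a statement of just this kind: if the monoid ring $DM$ over a division ring is a semifir, then $M$ is a direct limit of free products of free groups and free monoids; see \cite{DS} and \cite[Section~1]{Bergman}. Ced\'o \cite{Cedo} constructed a possible counterexample. Bergman \cite{Bergman} gave a variant, proved a graded form of the semifir condition for both, and left open whether their rings are semifirs. We prove that they are. Bergman's monoid is a single step of our second type.

We use the following terminology in a monoid $S$. An element $a$ is a \emph{factor} of $b$ if $b\in SaS$. A \emph{face} is a submonoid closed under taking factors. A face of an equidivisible monoid is equidivisible, and a face of a face is a face. A \emph{jump} is a pair of faces $F\subsetneq H$ with no face strictly between them. An element $a$ is \emph{doubling} if $a\in SaSaS$; equivalently, its principal factor is not null.

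\section{Tensor monoids}

Our aim in this section is a form of the tensor construction that makes no reference to length.

\subsection{Cuts}

\begin{lemma}\label{cut}
Let $st=a_1\cdots a_n$ in an equidivisible monoid, where $n\geq1$. Then for some $i$ we can write $a_i=uv$ with $s=a_1\cdots a_{i-1}u$ and $t=va_{i+1}\cdots a_n$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. Otherwise, either $a_1=sv$ and $t=va_2\cdots a_n$, and we are done, or $s=a_1s'$ and $s't=a_2\cdots a_n$, and induction applies.
\end{proof}

A \emph{factorization} of $t$ is a pair $(p,q)$ with $pq=t$. Write $(p,q)\leq(p',q')$ if $p'=pu$ and $q=uq'$ for some $u$, and call the two factorizations \emph{associated} if $u$ can be taken to be a unit. Equidivisibility says that this preorder is total for each $t$.

Suppose that a monoid $T$ is given by a semigroup presentation. For each generator $c$, choose a totally preordered set of factorizations of $c$ in $T$ that includes $(1,c)$ and $(c,1)$, and call its members the \emph{cuts} of $c$. The cuts of a word $c_1\cdots c_n$ are the pairs $(c_1\cdots c_{i-1}p,\ qc_{i+1}\cdots c_n)\in T\times T$, where $(p,q)$ is a cut of $c_i$.

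\begin{lemma}\label{criterion}
Suppose that, in each defining relation, every cut of either side is associated to a cut of the other. Then $T$ is equidivisible.
\end{lemma}
\begin{proof}
The cuts of a word are totally preordered. Applying a defining relation to a word does not change its cuts up to association, so all words representing $t$ have the same cuts up to association. Any factorization $(p,q)$ of $t$ is a cut of one of these words, namely a word for $p$ followed by a word for $q$. Hence any two factorizations of $t$ are comparable.
\end{proof}

\subsection{Partial monoids}

A \emph{partial monoid} is a set $P$ with a partially defined product and an identity $1$, such that $P\sqcup\{0\}$ is a monoid with zero when the undefined products are set equal to $0$. Equidivisibility is defined as before, all the products involved being required to exist. A non-empty factor-closed subset of a monoid is a partial monoid, and it is equidivisible if the monoid is.

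Let $\T(P)$ be the semigroup with generators $[a]$, for $a\in P$, and relations $[a][b]=[ab]$ whenever $ab$ exists. It has identity $[1]$, and is the usual universal monoid of $P$.

A \emph{bimodule} over a monoid $F$ is a set $X$ with commuting left and right actions of $F$. Then $F\sqcup X$ is a partial monoid in which no two elements of $X$ have a product, and $\T(F\sqcup X)$ is the tensor monoid
$$\T_F(X)=F\sqcup X\sqcup(X\otimes_FX)\sqcup\cdots,$$
since the two have the same universal property. We call $X$ \emph{equidivisible} if $F\sqcup X$ is. This is automatic when $F$ is a group. We call $X$ \emph{irreducible} if it is non-empty and is not the disjoint union of two non-empty sub-bimodules. Over a group this agrees with the definition in \cite{LW}.

\begin{theorem}\label{tensor}\mbox{}
\begin{enumerate}
\item If $P$ is an equidivisible partial monoid, then $\T(P)$ is an equidivisible monoid containing $P$ as a factor-closed generating set.
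\item If $P$ is a non-empty factor-closed subset of an equidivisible monoid $S$, then the submonoid $\langle P\rangle$ is a face, and the natural map $\T(P)\to\langle P\rangle$ is an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The homomorphism $\T(P)\to P\sqcup\{0\}$ shows that $P$ embeds. A word with non-zero image reduces to a single letter, so the complement of $P$ is the preimage of $0$. Thus $P$ is factor-closed.

Take the cuts of $[a]$ to be the pairs $([p],[q])$ with $pq=a$ in $P$. They are totally preordered because $P$ is equidivisible. Every cut of $[a][b]$ is a cut of $[ab]$ by associativity, and every cut of $[ab]$ is a cut of $[a][b]$ by equidivisibility. Now use Lemma~\ref{criterion}.

(2) Lemma~\ref{cut} shows that $\langle P\rangle$ is a face. Let $a_1\cdots a_m=b_1\cdots b_n$ in $S$, with all letters in $P$. We show by induction on $m+n$ that the equation holds in $\T(P)$. If $m=1$ or $n=1$, all partial products lie in $P$ and the claim is clear. Otherwise we may suppose that $a_1=b_1u$ and $ua_2\cdots a_m=b_2\cdots b_n$. Here $u\in P$. The first equation holds in $\T(P)$ by definition and the second by induction.
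\end{proof}

\section{The structure of equidivisible monoids}

Theorem~\ref{tensor} is informative when $P$ is small. We now look for small generating sets by constructing lengths. Throughout this section $S$ is equidivisible.

\subsection{Counting factors}

For an ideal $I$ of $S$, possibly empty, put $I^0=S$ and
$$n_I(s)=\sup\{n: s\in I^n\}\in\mathbb{N}\cup\{\infty\}.$$

\begin{lemma}\label{count}
Let $I$ and $J$ be ideals.
\begin{enumerate}
\item $n_I(s)+n_I(t)\leq n_I(st)\leq n_I(s)+n_I(t)+1$.
\item If $S\setminus I$ is a face then $n_I$ is a homomorphism.
\item $n_{I\cup J}\leq n_I+n_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality is clear. If $st=a_1\cdots a_n$ with each $a_j\in I$, then Lemma~\ref{cut} gives $s\in I^{i-1}$ and $t\in I^{n-i}$ for some $i$. This proves (1). If $S\setminus I$ is a face, then one of the two pieces of $a_i$ also lies in $I$, which proves (2). For (3), count separately the terms of a product that lie in $I$ and in $J$.
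\end{proof}

Let $F$ be a face. An \emph{$F$-atom} is an element $a\notin F$ such that $a=bc$ forces $b\in F$ or $c\in F$. These are the elements with $n_{S\setminus F}(a)=1$. The next lemma therefore follows from Lemma~\ref{count}(2) and Theorem~\ref{tensor}(2).

\begin{lemma}\label{atoms}
The $F$-atoms form an equidivisible $F$-bimodule $X$. The set $F^+$ on which $n_{S\setminus F}$ is finite is the face generated by $F\cup X$, and $F^+\cong\T_F(X)$.
\end{lemma}

In a Levi monoid with group of units $G$ we have $G^+=S$, and we recover the theorem of \cite[Section~2.2]{LW}. The next result deals with the absence of atoms. It is an alternative in the spirit of Tarski's theorem on paradoxical decompositions, and the first half of its proof imitates the construction of Haar measure.

\begin{proposition}\label{alternative}
Let $F$ be a face and let $a\notin F$. Exactly one of the following holds.
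\begin{enumerate}
\item There is a homomorphism $\lambda\colon S\to([0,\infty],+)$ with $\lambda(F)=0$ and $\lambda(a)=1$.
\item The element $a$ lies in the face generated by $F$ and the doubling factors of $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (1) holds, then each doubling factor $b$ of $a$ satisfies $2\lambda(b)\leq\lambda(b)\leq1$. So $b$ lies in the face $\lambda^{-1}(0)$, and (2) fails.

Let $\mathcal{I}$ be the set of ideals $I$ with $I\cap F=\emptyset$ and $n_I(a)<\infty$. It is closed under finite unions by Lemma~\ref{count}(3). Suppose first that $n_{I_m}(a)\to\infty$ for some sequence $I_m\in\mathcal{I}$. Take the limit
$$\lambda(s)=\lim_{m}\frac{n_{I_m}(s)}{n_{I_m}(a)}\in[0,\infty]$$
along a non-principal ultrafilter. Lemma~\ref{count}(1) shows that $\lambda$ is a homomorphism, and so (1) holds.

Otherwise, $n_I(a)$ is bounded on $\mathcal{I}$. The union $I_0$ of this directed family then belongs to $\mathcal{I}$. The set $P=S\setminus I_0$ is factor-closed and contains $F$, and so $\langle P\rangle$ is a face. Its complement $J$ is contained in $I_0$. If $a\in J$, then $0<n_J(a)<\infty$, and $n_J/n_J(a)$ satisfies (1).

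There remains the case $a=b_1\cdots b_r$ with each $b_i\in P$. If $b_i\notin F$, then the ideal $Sb_iS$ misses $F$ but is not in $\mathcal{I}$, so $n_{Sb_iS}(a)=\infty$. By Lemma~\ref{count}(1) there is an index $f(i)$ with $n_{Sb_iS}(b_{f(i)})=\infty$. In particular, $b_{f(i)}\in Sb_iSb_iS$ and $b_{f(i)}\notin F$. Iterating $f$ leads from $i$ to a periodic index $j$. Then $b_j$ is doubling and $b_i$ is a factor of $b_j$. This proves (2).
\end{proof}

\subsection{The three types}

Fix a maximal chain of faces of $S$, and let $a$ lie outside the least face. The union of the members of the chain that omit $a$, and the intersection of those that contain $a$, form a jump of the chain. Thus the sets $H\setminus F$, as $F\subset H$ runs over these jumps, partition the complement of the least face.

\begin{theorem}\label{types}
Each jump $F\subset H$ in an equidivisible monoid is of exactly one of the following types.
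\begin{description}
\item[{\rm I}] $H$ contains an $F$-atom. Then $H\cong\T_F(X)$ for an irreducible equidivisible $F$-bimodule $X$.
\item[{\rm II}] There is a homomorphism $\lambda\colon H\to\mathbb{R}_{\geq0}$ with $\lambda^{-1}(0)=F$, and $H$ contains no $F$-atom. Then $\lambda$ has dense image and $H\cong\T(\lambda^{-1}[0,\varepsilon])$ for every $\varepsilon>0$.
\item[{\rm III}] $H\setminus F$ contains a doubling element $a$. Then $H\cong\T(P)$, where $P$ consists of $F$ and the factors of $a$, and every homomorphism $H\to\mathbb{R}_{\geq0}$ vanishing on $F$ is zero.
\end{description}
\end{theorem}
\begin{proof}
We work inside $H$. By Theorem~\ref{tensor}(2), we have $H\cong\T(P)$ for every factor-closed set $P$ that properly contains $F$.

Suppose that the set $X$ of $F$-atoms is non-empty. Then $H=F^+\cong\T_F(X)$. If $X$ were the disjoint union of non-empty sub-bimodules $X_1$ and $X_2$, then $F\cup X_1$ would generate a face strictly between $F$ and $H$. So $X$ is irreducible.

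Suppose that $a\in H\setminus F$ is doubling. A homomorphism to $\mathbb{R}_{\geq0}$ vanishes on $a$, and its zero set is a face. If it vanishes on $F$ it is therefore zero. In particular, type III excludes type II, and it excludes type I because of the tensor degree.

Finally, suppose that $H\setminus F$ contains neither $F$-atoms nor doubling elements, and pick $a\in H\setminus F$. Proposition~\ref{alternative} gives $\lambda$ with $\lambda(F)=0$ and $\lambda(a)=1$. The sets $\lambda^{-1}(0)$ and $\lambda^{-1}[0,\infty)$ are faces, so they equal $F$ and $H$. Each element of $H\setminus F$ is a product of two such elements, so $\lambda$ takes arbitrarily small positive values. The assertions for type II follow.
\end{proof}

\begin{example}
The non-negative cone of a left-ordered group is cancellative and equidivisible, and all three types occur among such cones. The cone $\mathrm{Mon}\langle x,a: a=xax\rangle$ in the Klein bottle group is of type I over $x^{\ast}$, although it has no length function. The monoid $\mathbb{R}_{\geq0}$ is of type II over $\{0\}$. The cone of \cite{DD} in the braid group on three strands is generated by $a=\sigma_1\sigma_2$ and $b=\sigma_2^{-1}$. Since $a=ba^2b$, it has a jump of type III.
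\end{example}

\subsection{Generalized lengths and iterated tensor monoids}

For a linearly ordered set $\Gamma$, let $\Lambda(\Gamma)=\{0\}\cup(\Gamma\times\mathbb{R}_{>0})$ be the commutative monoid with identity $0$ in which
$$(\gamma,r)+(\gamma,s)=(\gamma,r+s),\qquad(\gamma,r)+(\delta,s)=(\gamma,r)\ \text{ if }\gamma>\delta.$$

\begin{theorem}\label{length}
For an equidivisible monoid $S$ with group of units $G$, the following are equivalent.
\begin{enumerate}
\item Every doubling element is a unit.
\item For some $\Gamma$ there is a homomorphism $\lambda\colon S\to\Lambda(\Gamma)$ with $\lambda^{-1}(0)=G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(2)$\Rightarrow$(1). Homomorphisms preserve doubling elements, and the only doubling element of $\Lambda(\Gamma)$ is $0$.

(1)$\Rightarrow$(2). Every factor of $1$ is doubling, so $G$ is the least face. Let $\Gamma$ be the ordered set of jumps $F_\gamma\subset H_\gamma$ of a maximal chain of faces. None has type III, so for each $\gamma$ there is a homomorphism $\lambda_\gamma\colon H_\gamma\to\mathbb{R}_{\geq0}$ with zero set $F_\gamma$. Put $\lambda(G)=0$, and $\lambda(a)=(\gamma,\lambda_\gamma(a))$ for $a\in H_\gamma\setminus F_\gamma$. The jump of a product is the higher of the jumps of its two terms, and $\lambda_\gamma$ vanishes on units and on elements of lower jumps. Hence $\lambda$ is a homomorphism.
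\end{proof}

\begin{remark}
Lengths with values in the ordinals, or in the non-negative cone of any ordered abelian group, also force condition (1). So the theorem covers all of these ways of following the suggestion in \cite{LW}. Its model is Conrad's theorem on the convex jumps of one-sidedly ordered groups \cite{Conrad}; see \cite{Navas} for the dynamical form of that theory. Our argument needs neither cancellation nor a linear order.
\end{remark}

An \emph{iterated tensor monoid} is the union of a well-ordered chain of monoids $S_\alpha$ in which $S_0$ is a group, $S_{\alpha+1}=\T_{S_\alpha}(X_\alpha)$ for an equidivisible $S_\alpha$-bimodule $X_\alpha$, and unions are taken at limit ordinals. The following is an analogue of Hausdorff's description of scattered linear orders.

\begin{theorem}\label{tower}
A monoid is an iterated tensor monoid if and only if it is equidivisible and has no non-empty set $W$ of non-units with $W\subseteq W^2$.
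\end{theorem}
\begin{proof}
An iterated tensor monoid is equidivisible by Theorem~\ref{tensor}(1), and each $S_\alpha$ is a face of it. Suppose that $W$ exists. The first term of the chain to meet $W$ has the form $S_{\alpha+1}$. An element of $W\cap S_{\alpha+1}$ of least tensor degree is a product of two elements of this set, both of positive degree. This is a contradiction.

Conversely, suppose that $S$ satisfies the conditions. Its only idempotent is $1$, so $pq=1$ implies $qp=1$, and the group of units $S_0$ is a face. Put $S_{\alpha+1}=S_\alpha^+$ and take unions at limit ordinals. The chain stabilizes at a face $F$ for which there are no $F$-atoms. Then $W=S\setminus F$ satisfies $W\subseteq W^2$, and so $F=S$. Lemma~\ref{atoms} completes the proof.
\end{proof}

In particular, a left cancellative equidivisible monoid with the ascending chain condition on principal right ideals is an iterated tensor monoid: repeatedly taking left factors inside $W$ would give a strictly ascending chain. For the left Rees monoids of \cite{LW}, each principal right ideal is required to lie in only finitely many others.

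\section{Universal groups}

Write $U(S)$ for the universal group of $S$. We use two known results.
\begin{itemize}
\item A cancellative equidivisible monoid embeds in its universal group. This is due to Doss \cite{Doss}; see \cite[Theorem~0.7.9]{Cohn}.
\item If $Y$ is an irreducible bimodule over a group $G$, and both actions are free, then $U(\T_G(Y))$ is an HNN extension of $G$ with one stable letter \cite[Section~5]{LW}.
\end{itemize}
We first remove cancellation from the former, and then the length function from the latter.

\begin{theorem}\label{quotient}
The largest cancellative quotient of an equidivisible monoid $S$ is equidivisible. Consequently, the kernel of $S\to U(S)$ is the least cancellative congruence on $S$.
\end{theorem}
\begin{proof}
Let $E$ be the set of $u\in S$ such that $au=a$ or $ua=a$ for some $a$, and let $F$ be the face generated by $E$. Let $S'$ be generated by $S$ and symbols $\bar f$, for $f\in F$, subject to the multiplication table of $S$ and the relations
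$$f\bar f=\bar ff=1,\qquad 1\bar f=\bar f1=\bar f,\qquad u=1\quad(u\in E).$$
Give $s\in S$ the cuts that come from its factorizations in $S$, and give $\bar f$ the two trivial cuts. The multiplication table satisfies the hypothesis of Lemma~\ref{criterion}, as in Theorem~\ref{tensor}. In the other relations every cut is a pair of units, because $F$ is a face, and any two factorizations of an element into units are associated. Thus $S'$ is equidivisible.

A homomorphism from $S$ to a cancellative monoid sends $E$ to $1$ and hence sends $F$ to units. It therefore extends uniquely to $S'$. The direct limit $S^\infty$ of $S\to S'\to S''\to\cdots$ is equidivisible and has the same extension property. If $ab=ac$ at some stage then, possibly after exchanging $b$ and $c$, we have $a=au$ and $c=ub$ for some $u$. So $b=c$ at the next stage. With the dual argument, this shows that $S^\infty$ is cancellative.

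The map from $S$ onto its image in $S^\infty$ extends to $S^\infty$, and by uniqueness the extension is the identity. So $S\to S^\infty$ is surjective, and $S^\infty$ is the largest cancellative quotient. By Doss's theorem it embeds in $U(S^\infty)=U(S)$.
\end{proof}

\begin{theorem}\label{hnn}\mbox{}
\begin{enumerate}
\item If $F\subset H$ is a jump of type I in a cancellative equidivisible monoid, then $U(H)$ is an HNN extension of $U(F)$ with one stable letter.
\item The universal group of a cancellative iterated tensor monoid is obtained from its group of units by a transfinite sequence of HNN extensions.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $H=\T_F(X)$ and $G=U(F)$, so that $F\subseteq G$. The $G$-bimodule $Y=G\otimes_FX\otimes_FG$ is irreducible because $X$ is. The monoids $H$ and $\T_G(Y)$ have the same homomorphisms to groups. It is therefore enough to show that both actions on $Y$ are free.

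We need an observation. Suppose that $fwh=f'w'h'$, with $w,w'\in X$ and the other letters in $F$. Then there are $w_0\in X$ and $a,b,a',b'\in F$ with
$$w=aw_0b,\qquad w'=a'w_0b',\qquad fa=f'a',\qquad bh=b'h'.$$
Indeed, we may suppose that $f'=fu$ and $wh=uw'h'$. Since $w$ is not a factor of $u\in F$, we get $w=uv$ and $vh=w'h'$ with $v\in X$. Now either $v=w't$ and $h'=th$, and we take $w_0=w'$, or $w'=vt$ and $h=th'$, and we take $w_0=v$.

On $G\times X\times G$, put $(p,x,q)\approx(p',x',q')$ if there are $w\in X$ and $f,h,f',h'\in F$ with
$$x=fwh,\qquad x'=f'wh',\qquad pf=p'f',\qquad hq=h'q'.$$
The observation, applied to the two expressions for the middle term, shows that $\approx$ is transitive. It is thus the equivalence relation that defines $Y$. If $(p,x,q)\approx(p,x,q')$, then $f=f'$, so $h=h'$ by cancellation, and so $q=q'$. Hence the right action is free. The left action is free by symmetry.

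(2) Repeat the construction of Theorem~\ref{tower}, adjoining at each stage just one irreducible component of the bimodule of atoms. A face containing the previous stage and one atom contains the component of that atom, so each step is a jump of type I. Apply (1) and the fact that $U$ preserves direct limits.
\end{proof}

\section{Direct limits and Dicks's conjecture}

We now ask whether jumps of type II can be approximated by Levi monoids. A ring is a \emph{semifir} if its finitely generated left ideals are free and free modules have unique rank. The condition is left-right symmetric. Let $D$ be any division ring. If $DM$ is a semifir then $M$ is cancellative and equidivisible, by a result of Menal; see \cite[Section~2]{Bergman}.

\subsection{The monoids of Ced\'o and Bergman}

Let $C$ be the monoid with generators $g,x_k,y_k$, for $k\geq0$, and relations
$$x_k=x_{k+1}y_{k+1}x_{k+1},\qquad y_k=y_{k+1}x_{k+1},\qquad x_ky_k=gy_kx_k.$$
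Let $B$ be obtained from $C$ by adjoining an inverse for $g$. Up to reversing the multiplication, $C$ is Ced\'o's monoid \cite{Cedo} and $B$ is Bergman's variant \cite[Section~4]{Bergman}. Both are known to be cancellative and equidivisible. Let $M$ denote either of them.

With $\omega$ the golden ratio, there is a homomorphism $\lambda\colon M\to\mathbb{R}_{\geq0}$ given by $\lambda(g)=0$, $\lambda(x_k)=\omega^{1-2k}$ and $\lambda(y_k)=\omega^{-2k}$. A face containing any $x_k$ or $y_k$ is all of $M$, and each of these generators is a product of two elements of positive length. Hence $\lambda^{-1}(0)\subset M$ is a jump of type II. In $B$, the face $\lambda^{-1}(0)$ is the group of units.

It is known \cite{Cedo,Bergman} that $M$ is not a direct limit of free products of free groups and free monoids. Slightly more is true.

\begin{lemma}\label{notlimit}
$M$ is not a direct limit of Levi monoids and groups.
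\end{lemma}
\begin{proof}
If it were, the relation $x_0y_0=gy_0x_0$ would lift to a relation $ab=hba$ in an equidivisible monoid with a length function $\ell$. Let $\mu$ be the pullback of $\lambda$. Then $\mu(h)=0$, and $\mu(a),\mu(b)$ are positive with irrational ratio. Choose a pair $(a,b)$ with these properties for which $\ell(ab)$ is least, and apply equidivisibility to $a\cdot b=hb\cdot a$. If $\mu(a)>\mu(b)$, then $a=hbu=ub$ for some $u$, and $(u,b)$ is a shorter such pair. Otherwise $hb=av$ and $b=va$ for some $v$, and $(a,v)$ is a shorter such pair. Either way we have a contradiction.
\end{proof}

Put $R=DM$. Let $A_k=D\langle x_k,y_k\rangle$ be the ring of the free monoid on $x_k,y_k$. The first two relations embed $A_k$ in $A_{k+1}$, and we put $A=\bigcup_kA_k$. The substitution $x\mapsto xyx$, $y\mapsto yx$ is an automorphism of the free group on $x,y$ that fixes $xy(yx)^{-1}$. Mapping $M$ to this group shows that $A$ is a subring of $R$.

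Write $\xi_k=x_ky_k$ and $\eta_k=y_kx_k$. Then
\begin{equation}\label{shift}
\xi_k=\xi_{k+1}x_k,\qquad\eta_k=\eta_{k+1}x_k,\qquad x_k=x_{k+1}y_k.
\end{equation}
A left $R$-module is the same thing as a left $A$-module with a $D$-linear operator $g$, invertible when $M=B$, such that $\xi_k=g\eta_k$ for all $k$.

\begin{lemma}\label{column}
For $0\neq\tau\in D$, some element of $GL_2(R)$ carries the column $(y_k-\tau,\ \eta_k)^{t}$ to $(1,0)^{t}$.
\end{lemma}
\begin{proof}
Put $u=x_{k+1}$, $v=y_{k+1}$ and $y=y_k=vu$. Since $\eta_k=yu(y-\tau)+\tau yu$, row operations give the column $(y-\tau,\ yu)^{t}$. This is the first column of $N-\tau I$, where $N=(v,y)^{t}(u,-g)$. We have $N^2=0$ because $uv=gy$, and so $N-\tau I$ is invertible.
\end{proof}

Matrices over $R$ are \emph{stably associated} if they are connected by multiplications on either side by invertible matrices and by moves $\Phi\leftrightarrow\Phi\oplus(1)$. Empty matrices are allowed. These moves preserve the isomorphism type of the left kernel, and whether it is a direct summand. They also preserve the left nullity $\nu(\Phi)$ of the matrix over $D$ obtained by putting $g=1$ and all $x_k=y_k=0$. We call $\Phi$ \emph{reducible} if it is stably associated, over $R$, to a matrix over $A$ that has a zero row.

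Our main task is to show that a matrix over $A$ which is not reducible has zero left kernel over $R$. We use Higman's linearization trick, for which see \cite{Cohn}, and a linear version of the folding of Stallings \cite{Stallings}.

\subsection{Linear systems}

In this subsection we fix $k$ and write $x=x_k$ and $y=y_k$. Vector spaces are left $D$-spaces, and tensor products are over $D$.

A \emph{marked matrix} is a matrix over $A$, with $w$ columns say, in which certain rows, called the \emph{marks}, are given in the form $\eta_kb_1,\ldots,\eta_kb_m$ with $b_j\in A^w$. Its \emph{extended family} consists of all its rows together with $\xi_kb_1,\ldots,\xi_kb_m$. These extra vectors are redundant over $R$, but need not be so over $A$.

A \emph{linear system} consists of finite-dimensional spaces $V,E_x,E_y,Z$ and linear maps
$$\rho\colon E_x\to V+xV,\qquad\rho\colon E_y\to V+yV,$$
$$b,c,d\colon Z\to V,\qquad\alpha\colon Z\to E_x,\qquad\beta\colon Z\to E_y,$$
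where $\rho$ takes values in $A_k\otimes V$, such that
$$\rho\alpha=xb-c\qquad\text{and}\qquad\rho\beta=yb-d.$$
The \emph{matrix} of the system is that of the map $R\otimes(E_x\oplus E_y\oplus Z)\to R\otimes V$ with components $\rho,\rho,yc$. We also consider the map
$$\pi\colon A_k\otimes(E_x\oplus E_y\oplus Z\oplus Z)\to A_k\otimes V$$
with components $\rho,\rho,yc,xd$. Let $Q$ be the cokernel of $\pi$, and denote images in $Q$ by bars. In $R\otimes V$ we have
\begin{equation}\label{square}
xd=g\cdot yc+gy\cdot\rho\alpha-x\cdot\rho\beta.
\end{equation}

\begin{lemma}\label{linearize}
Suppose that the rows of a marked matrix, and the vectors $b_j$, lie in $A_k^w$. Let $U_k$ be the $A_k$-span of its extended family. Then there is a linear system with $Z=D^m$ and a stably associated matrix such that:
\begin{enumerate}
\item $Q\cong A_k^w/U_k$, and $\bar b$ sends the $j$th basis vector to the class of $b_j$;
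\item $\pi$ is injective if and only if the extended family is left independent over $A_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We repeatedly adjoin a basis vector, together with a row expressing it in terms of the earlier ones, and subtract $A_k$-multiples of this row from other rows. This preserves the stable association class of the matrix, and the kernel and cokernel of the extended family.

First adjoin vectors $b_j',c_j,d_j$ with rows $b_j'-b_j$, $xb_j'-c_j$ and $yb_j'-d_j$. Use these rows to replace $\eta_kb_j$ by $yc_j$ and $\xi_kb_j$ by $xd_j$. Next adjoin vectors $v'$ with rows of the form $xv-v'$ or $yv-v'$, until every monomial in the original unmarked rows and in the rows $b_j'-b_j$ is represented by a basis vector. Those rows can then be replaced by elements of the $D$-span $V$ of the basis vectors, and we assign them to $E_x$. The result is a linear system.
\end{proof}

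A system is \emph{folded} if each of the conditions
$$\rho(e)+xd(z)\in V\quad(e\in E_x),\qquad\qquad\rho(e)+yc(z)\in V\quad(e\in E_y)$$
implies that $e=0$ and $z=0$. In that case the degree one part $\pi_1$ of $\pi$ embeds $E_x\oplus E_y\oplus Z\oplus Z$ in $xV\oplus yV$. Hence $\pi_1$ is injective, and $\deg\pi(h)=\deg h+1$ for all $h\neq0$.

\begin{lemma}\label{fold}
Suppose that the matrix of a linear system is not reducible, and that
\begin{equation}\label{hyp}
y\bar b(z)=0\quad\text{implies}\quad\bar b(z)=0\qquad(z\in Z).
\end{equation}
Then $\pi$ is injective. Moreover, there is a folded system with the same $Z$, $Q$ and $\bar b$, and with a stably associated matrix.
\end{lemma}
\begin{proof}
We use induction on $\dim V+\dim Z$. The map $c$ is injective, since otherwise the matrix would have a zero row.

We claim that $d$ is injective too. Suppose that $d(z_0)=0$ with $z_0\neq0$. Replace $Z$ by a complement of $Dz_0$, and adjoin to $E_y$ a vector $e_0$ with $\rho(e_0)=yc(z_0)$. The matrix and $Q$ are unchanged and \eqref{hyp} persists, so the new map $\pi'$ is injective by induction. However, $y\bar b(z_0)=\bar d(z_0)=0$, and so $\bar c(z_0)=x\bar b(z_0)=0$ by \eqref{hyp}. Thus $c(z_0)=\pi'(h)$ for some $h$, and $e_0-yh$ is a non-zero element of $\ker\pi'$. This contradiction proves the claim.

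If the system is folded we are done. Otherwise one of the two cases below occurs, with $e\neq0$ because $c$ and $d$ are injective. To \emph{cancel} a row equal to a non-zero $v\in V$ will mean to delete that row and pass to $V/Dv$. This is a stable association, and it preserves $Q$ and the isomorphism type of $\ker\pi$.

\emph{Case 1: $\rho(e)+yc(z)=v\in V$, with $e\in E_y$.} A row operation, valid both for the matrix and for $\pi$, replaces the row $\rho(e)$ by $v$. We have $v\neq0$ since the matrix is not reducible. If $e\notin\beta(Z)$, choose a complement of $De$ in $E_y$ that contains $\beta(Z)$. Cancelling $v$ gives a linear system with the same $Z$, and induction applies.

Suppose instead that $e=\beta(z_0)$. Then $v=-d(z_0)$, and so $\bar d(z_0)=0$. Choose a complement $E'$ of $De$ in $E_y$ and put $Z'=\beta^{-1}(E')$, a complement of $Dz_0$ in $Z$. After we cancel $v$, the vector $xd(z_0)$ becomes zero. We therefore obtain a smaller system with the same $Q$ by using $Z'$ and $E'\oplus De_0$, where $\rho(e_0)=yc(z_0)$. This leads to the same contradiction as in the proof of the claim.

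\emph{Case 2: $\rho(e)+xd(z)=v\in V$, with $e\in E_x$.} Suppose first that $e=-\tau\alpha(z)$ for some $\tau\in D$. Then $\tau\neq0$ and $z\neq0$, and comparing coefficients of $x$ gives $d(z)=\tau b(z)\neq0$. The rows indexed by the non-zero vectors $\alpha(z)$, $\beta(z)$ and $z$ are
$$xb(z)-c(z),\qquad(y-\tau)b(z),\qquad yc(z).$$
Adding $y$ times the first to the third turns the third into $yxb(z)$. Lemma~\ref{column} now shows that the matrix is reducible, a contradiction.

Hence $e\notin D\alpha(z)$. Choose a complement of $De$ in $E_x$ that contains $\alpha(z)$. By \eqref{square}, the vector $xd(z)$ is an $R$-combination of the rows other than $\rho(e)$. So a row operation again replaces $\rho(e)$ by $v$, and again $v\neq0$. If $e=\alpha(z_0)$ for some $z_0$, then $v=-c(z_0)$, and the row $yc(z_0)$ can be reduced to zero, a contradiction. So $e\notin\alpha(Z)$, and we may choose the complement to contain $\alpha(Z)$. Replacing $\rho(e)$ by $v$ is also a row operation for $\pi$. Cancel $v$ and apply induction.
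\end{proof}

\begin{lemma}\label{folded}
Consider a folded system whose matrix is not stably associated to any marked matrix with more than $\dim Z$ marks. Let $n\in Q$.
\begin{enumerate}
\item If $yxn=0$ then $xn\in x\bar b(Z)$.
\item If $M=B$ and $xyn=0$ then $yn\in y\bar b(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $xn\in\bar V$ implies $n\in\bar V$. Let $f$ be a representative of $n$ of least degree $r$, and suppose that $r\geq1$. Write $xf-v=\pi(h)$ with $v\in V$. Then $\deg h=r$, and we write the top homogeneous part of $h$ as $xh'+yh''$. Comparing top parts shows that the top part of $f$ is $\pi_1(h')$. So $f-\pi(h')$ has smaller degree, a contradiction. Likewise $yn\in\bar V$ implies $n\in\bar V$.

(1) By the above, $n=\bar p$ and $xn=\bar q$ for some $p,q\in V$. Both $xp-q$ and $yq$ lie in the image of $\pi$. Since the system is folded,
$$xp-q=\rho(e)+xd(z),\qquad yq=\rho(e')+yc(z')$$
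for some $e\in E_x$, $e'\in E_y$ and $z,z'\in Z$. Put $p'=p-d(z)-b(z')$ and $q'=q-c(z')$. Then
$$xp'-q'=\rho(e-\alpha z'),\qquad yq'=\rho(e').$$
Adding $y\rho\alpha$ to the rows $yc$ turns them into $\dim Z$ marks. If $e'\neq0$, then adding $y\rho(e-\alpha z')$ to the row $\rho(e')$ gives a further mark $yxp'$, contrary to hypothesis. So $e'=0$, whence $q'=0$ and $x\bar p'=0$. As $x\bar d(z)=0$, we get $xn=x\bar b(z')$.

(2) Interchange $x,c,\alpha$ with $y,d,\beta$ in the calculation. After the $\dim Z$ marks have been formed as before, the case $e'\neq0$ gives a further row $xyp'$. Multiplying it by $g^{-1}$ makes it a mark. So again $e'=0$, and the result follows.
\end{proof}

\subsection{The semifir theorem}

\begin{proposition}\label{independent}
A matrix over $A$ that is not reducible has zero left kernel over $R$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the matrix. Marks vanish when all $x_k$ and $y_k$ are set equal to $0$. So a marked matrix stably associated to $\Phi$ has at most $\nu(\Phi)$ marks, and we may replace $\Phi$ by one with the greatest possible number $m$ of marks. Let it be $r\times w$, and put $Z=D^m$.

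By \eqref{shift}, replacing $k$ by $k+1$ and $b_j$ by $x_kb_j$ does not change the extended family. For all large $k$, the marks are thus given by a linear map $b^{(k)}\colon Z\to A_k^w$, with $b^{(k+1)}=x_kb^{(k)}$. Let $U_k$ and $U$ be the spans of the extended family over $A_k$ and $A$.

The subspaces $Z_k=\{z:b^{(k)}(z)\in U_k\}$ increase with $k$, so they are eventually constant. If $y_kb^{(k)}(z)\in U_k$ then $z\in Z_{k+1}$, because $x_k=x_{k+1}y_k$. Hence, for all large $k$, the system given by Lemma~\ref{linearize} satisfies \eqref{hyp}, and Lemmas~\ref{fold} and~\ref{folded} apply. In particular, the extended family is an $A$-basis of $U$.

Put $P=R^r$. Define an $A$-linear map $\phi\colon U\to P$ by sending the rows of $\Phi$ to the standard basis, and sending $\xi_kb_j$ to $g\phi(\eta_kb_j)$. We claim that for all $k$ and all $f\in A^w$:
\begin{enumerate}
\item[(a)] if $\eta_kf\in U$, then $\xi_kf\in U$ and $\phi(\xi_kf)=g\phi(\eta_kf)$;
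\item[(b)] if $M=B$ and $\xi_kf\in U$, then $\eta_kf\in U$.
\end{enumerate}
By \eqref{shift} we may increase $k$, changing $f$ but not $\xi_kf$ or $\eta_kf$. So we may assume that $k$ is large, that $f\in A_k^w$, and that the hypothesis holds with $U_k$ in place of $U$. In both cases Lemma~\ref{folded} gives $z\in Z$ such that $h=x_k(f-b^{(k)}(z))$ lies in $U$; in case (b) we use $x_k=x_{k+1}y_k$ once more. The claims follow from
$$\eta_kf=\eta_kb^{(k)}(z)+\eta_{k+1}h,\qquad\xi_kf=\xi_kb^{(k)}(z)+\xi_{k+1}h.$$

Now form the $A$-module
$$Y=\frac{P\oplus A^w}{\{(-\phi(u),u):u\in U\}}\ \oplus\ A^{(\mathbb{N})},$$
which contains $P$. By \eqref{shift}, the pairs
$$(p+\eta_kt,\ gp+\xi_kt)\qquad(p\in P,\ t\in Y,\ k\geq0)$$
form a $D$-subspace of $Y\oplus Y$. We check that it is the graph of a partial function. Let $t$ be represented by $(p',f,f')$, and suppose that $p+\eta_kt=0$. Then $f'=0$, $\eta_kf\in U$ and $p+\eta_kp'=-\phi(\eta_kf)$. Multiplying the last equation by $g$ and using (a) gives $gp+\xi_kt=0$, as required. When $M=B$, claim (b) lets us reverse this argument, so the partial function is injective.

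The space $Y$ has countable dimension. Because of the summand $A^{(\mathbb{N})}$, the domain and image of the partial function both have infinite codimension. It therefore extends to a $D$-linear operator on $Y$, which can be chosen invertible when $M=B$. Letting $g$ act by this operator makes $Y$ an $R$-module with $P$ as a submodule. The $R$-linear map $R^w\to Y$ that extends $A^w\to Y$ sends the rows of $\Phi$ to the standard basis of $P$. So those rows are left independent over $R$.
\end{proof}

\begin{theorem}\label{semifir}
For every division ring $D$, the monoid rings $DC$ and $DB$ are semifirs.
\end{theorem}
\begin{proof}
We show that the left kernel of every matrix over $R$ is a free direct summand.

For a matrix $\Phi$ over $A$ we use induction on $\nu(\Phi)$. If $\Phi$ is not reducible, its kernel is zero by Proposition~\ref{independent}. Otherwise it is stably associated to a matrix $\Phi'$ over $A$ with a zero row appended. Then $\nu(\Phi')=\nu(\Phi)-1$, and the zero row adds a summand $R$ to the kernel of $\Phi'$.

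The $1\times1$ matrix $(\eta_0)$ is not reducible, since it becomes invertible when every element of $M$ is sent to $1$. So $s\eta_0=0$ implies $s=0$ for $s\in R$.

Now let $\Psi$ be any matrix over $R$. Linearizing as in Lemma~\ref{linearize}, and multiplying rows by $g$ to remove any occurrence of $g^{-1}$, we may assume that each row is either over $A$ or of the form $gv-v'$ for basis vectors $v,v'$. For each row of the second kind, adjoin a basis vector $v''$ and a row $\eta_0v''-v$. By the previous paragraph, the enlarged matrix has left kernel $\ker\Psi\oplus0$. Adding $g$ times the new row to $gv-v'$ gives $\xi_0v''-v'$. Thus row operations turn the enlarged matrix into a matrix over $A$, and so $\ker\Psi$ is a free direct summand.

A finitely generated left ideal $J$ is the image of a map $R^r\to R$ whose kernel, as we have just shown, is a direct summand. So $J$ is isomorphic to the image of an idempotent matrix $e$. That image is the left kernel of $1-e$, and so it is free. Free modules have unique rank because $R$ maps onto $D$.
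\end{proof}

A free product of a free group and a free monoid is a Levi monoid or a group. Lemma~\ref{notlimit} and Theorem~\ref{semifir} therefore give the following.

\begin{corollary}\label{dicks}
Dicks's conjecture is false over every division ring. It fails for the monoid $C$, whose group of units is trivial, and for the monoid $B$, which has a real length vanishing only on its units. Neither is a direct limit of Levi monoids.
\end{corollary}

\begin{remark}
Theorem~\ref{types} describes jumps of types II and III by local data. It does not classify them by invariants, as \cite{LW} does for irreducible Levi monoids. Corollary~\ref{dicks} shows that for type II such a classification cannot come from Levi monoids by direct limits alone. We do not know a characterization of all monoids whose monoid rings are semifirs.
\end{remark}

\end{document}
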